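\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{hyp}[1]{\begin{itemize}\item[\textbf{#1}]}{\end{itemize}}
\numberwithin{equation}{section}

\newcommand{\X}{\mathsf X}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\bar{\mathbb P}}
\newcommand{\bE}{\bar{\mathbb E}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\rd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\ts}{\theta_\star}
\newcommand{\Ps}{P_\star}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}

\title{A Central Limit Theorem for Interacting Markov Chains\\ and the Equi-Energy Sampler with Any Number of Levels}
\author{Claude}
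\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adaptive and interacting Markov chain Monte Carlo algorithms move according to a kernel that is updated during the run. We prove a functional central limit theorem for such algorithms which requires only the Poisson equation of the limiting kernel and a first-order condition on the updates. We apply it to the equi-energy sampler with any number of levels and of energy rings, and we identify the asymptotic variance. The case of more than two levels was left open by Fort, Moulines, Priouret and Vandekerkhove, even without rings. Above the first level, no drift, minorization or continuity condition is imposed on the local kernels. When the first level has a spectral gap, the central limit theorem holds for a function if and only if it is square integrable.
\end{abstract}

\section{Introduction}

A Markov chain Monte Carlo (MCMC) algorithm is called \emph{adaptive} when its kernel is tuned from its own past, as in the adaptive Metropolis algorithm \cite{HST}. It is called \emph{interacting} when its kernel depends on the past of an auxiliary process. The standard example of the second kind is the equi-energy sampler of Kou, Zhou and Wong \cite{KZW}. It runs $K$ processes at decreasing temperatures. Each of them, except the first, mixes local moves with jumps to a past state of the previous level, chosen in the current energy ring. The version with a single ring is known as interacting tempering.

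Laws of large numbers for these samplers are proved in \cite{AJDD08,AJDD11} and, on countable spaces, in \cite{HK}. Under drift conditions they are proved for any number of levels in \cite{FMP} (one ring) and in \cite{SFM} (smoothed rings).

Central limit theorems (CLT) are well developed when all the kernels share one invariant law; see \cite{AM,SV} and the survey \cite{LV}. Less is known for interacting algorithms. Bercu, Del Moral and Doucet \cite{BDD09,BDD12} obtain a CLT for any number of levels and for bounded functions. They assume a contraction which is uniform in the parameter and a second-order expansion of the invariant law. For a Metropolis-type interaction they verify their conditions on finite spaces. Atchad\'e \cite{At} states a CLT for two-level interacting tempering on a compact space; a gap in its proof is reported in \cite{FMPV}.

The closest work is that of Fort, Moulines, Priouret and Vandekerkhove \cite{FMPV}. Their general CLT (Theorem~2.3; we use the numbering of the first arXiv version) assumes that every kernel is geometrically ergodic and that a second-order remainder is negligible. They apply it to interacting tempering with $K=2$ and continuous functions dominated by $V^\alpha$, where $V$ is a drift function and $\alpha<1/2$. To control the remainder they need moment bounds for $V$-statistics of all orders of the auxiliary process. These are unavailable when the auxiliary process is itself an interacting chain, and they leave the case $K>2$ open for this reason.

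We prove a general CLT which involves no second-order term, and whose assumptions can be passed from one level to the next. It yields a functional CLT for the equi-energy sampler with any number of levels and rings, on a general state space. The local kernels above the first level only have to preserve their targets and to connect the rings. If the first level has a spectral gap, then
\[
\text{the CLT holds for } f \quad\Longleftrightarrow\quad f \text{ is square integrable under the target.}
\]
This is true for almost every starting point, and for every starting point when the local moves are Metropolis--Hastings steps with bounded proposal densities.

We start, as Atchad\'e \cite{At} does, from the Poisson equation of the limiting kernel. We treat the resulting error by a summation by parts, in the manner of stochastic approximation theory \cite{BMP}. Two further facts make the induction on the level possible. First, the acceptance probability of a jump is an inner product in a Hilbert space, so that the error is driven by an ordinary Hilbert-valued empirical mean. Second, the law of the chain given the lower levels is dominated by an explicit transform of their empirical measure. This replaces the drift conditions. The binomial coefficients in our variance formula are those found in \cite{BDD09,BDD12}.

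Section~\ref{sec:main} contains the general theorems and Section~\ref{sec:EE} their application to the equi-energy sampler. The proofs are in Section~\ref{sec:proofs}. The classical results that we use are stated in the Appendix.

\subsection*{Notations}
The state space $\X$ is Polish, with its Borel $\sigma$-field. For a kernel $P$, a measure $\mu$ and a function $h$, we write $\mu(h)=\int h\,\rd\mu$, $Ph(x)=\int P(x,\rd y)h(y)$ and $\mu P=\int\mu(\rd x)P(x,\cdot)$. The identity kernel is $I$. All Hilbert and Banach spaces of values are real and separable, $|\cdot|$ denotes their norms and the operator norm, and integrals are Bochner integrals. The arrow $\Rightarrow$ denotes convergence in distribution, in the Skorokhod space on $[0,1]$ when processes are concerned. The letters $B,B_1,B_2,\dots$ denote independent standard Brownian motions. The value of $C$ may change from line to line.

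\section{Main results}\label{sec:main}

Let $\{P_\theta,\theta\in\Theta\}$ be a jointly measurable family of Markov kernels on $\X$, and let $(X_n,\theta_n)_{n\ge0}$ be a process adapted to a filtration $(\F_n)$. We fix a $\sigma$-field $\G\subseteq\F_0$, called the \emph{environment}, and a regular conditional probability $\bP$ given $\G$. For an interacting algorithm, $\G$ is generated by the whole auxiliary process. For an adaptive algorithm it is trivial. We write $\bE$ for the expectation under $\bP$ and $\|\cdot\|_q$ for the norm of $L^q(\bP)$. Statements about $\bP$ are meant for almost every environment, and their constants may depend on it.

\begin{hyp}{H1}
Under $\bP$, the conditional law of $X_{n+1}$ given $\F_n$ is $P_{\theta_n}(X_n,\cdot)$.
\end{hyp}

The only ergodicity assumption concerns a limiting kernel.

\begin{hyp}{H2}
There is a Markov kernel $\Ps$ with an invariant probability $\pi$ such that, for each bounded measurable $h$, almost surely,
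\[
\lim_n\|P_{\theta_n}h(X_n)-\Ps h(X_n)\|_1=0,\qquad
\lim_{\ell}\limsup_n\|\Ps^\ell h(X_n)-\pi(h)\|_1=0 .
\]
\end{hyp}

Let $f\in L^1(\pi)$ take its values in a Hilbert space $H$. Vector values will be needed in the induction, even if one is only interested in real functions.

\begin{hyp}{H3}
There is $g\in L^2(\pi;H)$ such that $(|g(X_n)|^2)_{n\ge1}$ is uniformly integrable under $\bP$ and, almost surely for all $n\ge1$, $\Ps|g|(X_n)<\infty$ and $f(X_n)-\pi(f)=g(X_n)-\Ps g(X_n)$.
\end{hyp}

For instance, \textbf{H3} and the second part of \textbf{H2} hold if $\Ps$ is $V$-uniformly ergodic, $\sup_n\bE V(X_n)<\infty$ and $|f|\le V^\alpha$ with $\alpha<1/2$. The last assumption separates the state from the parameter in the perturbation of the kernel.

\begin{hyp}{H4}
For $n\ge1$,
\[
P_{\theta_n}g(X_n)-\Ps g(X_n)=\Psi(X_n)u_n+e_n ,
\]
where $u_n$ is a random element of a Banach space $U$, $e_n$ is a random element of $H$, and $\Psi$ is a deterministic, strongly measurable map from $\X$ to the bounded operators from $U$ to $H$. Moreover, for some $q\in[1,\infty)$ with conjugate exponent $q'$:
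\begin{enumerate}[(a)]
\item $\pi(|\Psi|^q)<\infty$, and $(|\Psi(X_n)|^q)_{n\ge1}$ is uniformly integrable under $\bP$;
\item $A_n:=\sum_{j=1}^n\|u_j\|_{q'}=o(n)$ and $\sum_{j=1}^n\{\|u_{j+1}-u_j\|_{q'}+\|e_j\|_1\}=o(\sqrt n)$.
\end{enumerate}
\end{hyp}

For a smooth parametric family, one takes $u_n=\theta_n-\ts$ and $\Psi=\nabla_\theta P_\theta g$ at $\ts$. When $u_n$ is $\G$-measurable, $\|u_n\|_\infty=|u_n|$ and one can take $q=1$. Set
\[
S_n=\sum_{j=1}^n\{f(X_j)-\pi(f)\},\qquad
M_n=\sum_{j=1}^n\{g(X_{j+1})-P_{\theta_j}g(X_j)\},\qquad
L_n=\sum_{j=1}^n\pi(\Psi)u_j .
\]

\begin{theo}\label{th:lin}
Assume \textbf{H1} to \textbf{H4}. Almost surely,
\begin{equation}\label{eq:lin}
\bE\max_{i\le n}|S_i-M_i-L_i|=o(\sqrt n+A_n),\qquad \bE|M_n|^2=O(n).
\end{equation}
If $f$ is real valued then, almost surely, $n^{-1/2}M_{\lfloor n\cdot\rfloor}\Rightarrow\sigma B$ under $\bP$, where
\[
\sigma^2=\pi(g^2)-\pi\big((\Ps g)^2\big).
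\]
\end{theo}

This expansion allows $\theta_n$ to depend on the past of $(X_n)$. When the perturbation is determined by the environment, its two terms are asymptotically independent.

\begin{theo}\label{th:clt}
Assume \textbf{H1} to \textbf{H4}, with $f$ real valued, $(u_n)$ $\G$-measurable and $A_n=O_\PP(\sqrt n)$.
\begin{enumerate}[(i)]
\item The sequence $n^{-1/2}S_n$ converges in distribution if and only if $n^{-1/2}L_n$ does. If the second limit is $\mathcal N(0,\gamma^2)$, the first is $\mathcal N(0,\sigma^2+\gamma^2)$.
\item If $n^{-1/2}L_{\lfloor n\cdot\rfloor}\Rightarrow L$ for a continuous process $L$, then $n^{-1/2}S_{\lfloor n\cdot\rfloor}\Rightarrow\sigma B+L$, with $B$ independent of $L$.
\end{enumerate}
\end{theo}

The convergence of $n^{-1/2}L_n$ corresponds to assumption A6(a) of \cite[Theorem~2.3]{FMPV}, and it is thus also necessary. That theorem further requires geometric ergodicity of each $P_\theta$ (A2), regularity in $\theta$ of its Poisson solution (A3), convergence of the conditional variances (A4) and a negligible second-order term (A6(b)). Here $P_\theta$ need not even have an invariant law. In exchange we need \textbf{H4} and the rate $A_n=O_\PP(\sqrt n)$, so the two sets of abstract assumptions are not nested. Proposition~\ref{pr:two} below shows that Theorem~\ref{th:clt} contains the application given in \cite{FMPV}.

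\section{Application to the equi-energy sampler}\label{sec:EE}

Let $K\ge2$ and let $\pi_1,\dots,\pi_K$ be probability measures on $\X$. The last one is the target.

\begin{hyp}{E1}
For $k\ge2$, $\pi_k(\rd x)\propto w_k(x)\pi_{k-1}(\rd x)$ for a measurable function $w_k$ with $0<w_k\le1$.
\end{hyp}

This holds for the tempered versions of a bounded positive density, and also for the truncated energies of \cite{KZW}. For each $k\ge2$ we are given a local kernel $P_k$, a jump probability $\epsilon_k\in(0,1)$, and a finite measurable partition $\D_k$ of $\X$ into \emph{rings} of positive $\pi_k$-measure. Let $D_k(x)$ be the ring that contains $x$, and let $r_k(x,y)=1\wedge\{w_k(y)/w_k(x)\}$. For a probability measure $\theta$ which charges every ring, put
\begin{align}
J_{k,\theta}(x,\rd y)&=\frac{\one_{D_k(x)}(y)}{\theta(D_k(x))}\,r_k(x,y)\,\theta(\rd y),\nonumber\\
P_{k,\theta}h(x)&=(1-\epsilon_k)P_kh(x)+\epsilon_kh(x)+\epsilon_k\int J_{k,\theta}(x,\rd y)\{h(y)-h(x)\}.\label{eq:kernel}
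\end{align}
Otherwise put $P_{k,\theta}=P_k$. The process $X^{(1)}$ is a Markov chain with kernel $P_1$. For $k\ge2$, given the lower levels, $X^{(k)}$ is an inhomogeneous Markov chain. Its transition from time $n$ is $P_{k,\theta_n}$, where $\theta_n=n^{-1}\sum_{j=1}^n\delta_{X^{(k-1)}_j}$ and $\theta_0=0$. We write $\PP_{\mathbf x}$ for the law of the sampler started from $\mathbf x\in\X^K$.

\begin{hyp}{E2}
For $k\ge2$, $\pi_kP_k=\pi_k$. Moreover $\pi_k(\one_AP_k\one_{A^c})>0$ for every union $A$ of rings of $\D_k$ other than $\emptyset$ and $\X$.
\end{hyp}

The second condition is void when there is a single ring, and it holds whenever $P_k$ is $\pi_k$-irreducible. The only mixing assumption concerns the first level. It depends on an exponent $p\in[2,\infty]$.

\begin{hyp}{E3[$p$]}
$\pi_1P_1=\pi_1$, and $\tv{P_1^n(x,\cdot)-\pi_1}\to0$ for every $x$. In addition:
\begin{enumerate}[(a)]
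\item if $p=2$, then $I-P_1$ is invertible on the centered functions of $L^2(\pi_1)$;
\item if $p>2$, then $\sum_n\beta_n^{1-2/p}<\infty$, where $\beta_n=\int\pi_1(\rd x)\tv{P_1^n(x,\cdot)-\pi_1}$.
\end{enumerate}
\end{hyp}

A geometrically ergodic kernel satisfies \textbf{E3}[$p$] for all $p>2$ \cite{NT}. If it is also reversible, it satisfies \textbf{E3}[2] \cite{RR}. The following condition is optional, and only serves to remove an exceptional set of starting points.

\begin{hyp}{M}
For $k\ge2$ and $x\in\X$, there is $C(x)<\infty$ such that $P_k(x,\cdot)\le\delta_x+C(x)\pi_k$.
\end{hyp}

It holds for a Metropolis--Hastings kernel with a positive target density and a bounded proposal density $q$, since the density of accepted moves is at most $\pi_k(y)q(y,x)/\pi_k(x)$.

We now describe the variance. The limiting kernel of level $k$ is $P_{k,\star}=P_{k,\pi_{k-1}}$. It is a mixture of $P_k$ and a Metropolis--Hastings kernel, and it preserves $\pi_k$. For $h\in L^p(\pi_k)$, the series $g=\sum_{j\ge0}P_{k,\star}^j\{h-\pi_k(h)\}$ converges in $L^p(\pi_k)$ (Lemma~\ref{le:poisson}). Define $\sigma_k^2(h)=\pi_k(g^2)-\pi_k((P_{k,\star}g)^2)$ and
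\begin{equation}\label{eq:G}
G_kh(y)=\frac{\epsilon_k}{\pi_{k-1}(D_k(y))}\int_{D_k(y)}\pi_k(\rd x)\,r_k(x,y)\{g(y)-g(x)\}.
\end{equation}
This is a centered function of $L^p(\pi_{k-1})$ (Lemma~\ref{le:fact}). Let $\sigma_1^2(h)$ be the asymptotic variance of $h$ for the stationary chain $P_1$. For $f\in L^p(\pi_K)$, set $f_K=f$ and $f_{k-1}=G_kf_k$.

\begin{theo}\label{th:EE}
Assume \textbf{E1}, \textbf{E2} and \textbf{E3}$[p]$, and let $f:\X\to\mathbb R$ be measurable. The following statements hold under $\PP_{\mathbf x}$ for $\pi_1^{\otimes K}$-almost every $\mathbf x$. Under \textbf{M} they hold for every $\mathbf x$.
\begin{enumerate}[(i)]
\item If $f\in L^1(\pi_K)$, then $n^{-1}\sum_{j=1}^nf(X^{(K)}_j)\to\pi_K(f)$ almost surely.
\item If $f\in L^p(\pi_K)$, then, as processes in $t\in[0,1]$,
\begin{equation}\label{eq:fclt}
\frac1{\sqrt n}\sum_{j=1}^{\lfloor nt\rfloor}\{f(X_j^{(K)})-\pi_K(f)\}\ \Rightarrow\
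\sum_{k=1}^K\frac{\sigma_k(f_k)}{(K-k)!}\int_0^t\Big(\log\frac ts\Big)^{K-k}\rd B_k(s).
\end{equation}
At $t=1$ the limit is centered Gaussian with variance
\begin{equation}\label{eq:var}
\sum_{k=1}^K\binom{2(K-k)}{K-k}\,\sigma_k^2(f_k).
\end{equation}
\item If $\pi_K(f^2)=\infty$, then $n^{-1/2}\{\sum_{j=1}^nf(X^{(K)}_j)-c_n\}$ is not tight for any constants $c_n$.
\end{enumerate}
In particular, under \textbf{E3}$[2]$, the CLT holds for $f$ if and only if $\pi_K(f^2)<\infty$.
\end{theo}

The proof is in Section~\ref{sec:proofEE}. By detailed balance and the Poisson equation, \eqref{eq:G} can be rewritten, almost everywhere, as
\[
G_kh=\frac{\rd\pi_k}{\rd\pi_{k-1}}\,\big\{h-\pi_k(h)-(1-\epsilon_k)(g-P_kg)\big\}.
\]
For example, with single rings and $P_2=\dots=P_K=I$, we get $f_1=(\rd\pi_K/\rd\pi_1)\{f-\pi_K(f)\}$. The variance \eqref{eq:var} is then at least $\binom{2K-2}{K-1}$ times that of self-normalized importance sampling from the first level.

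The next proposition shows that one can drop neither the connection of the rings nor the boundedness of $w_k$.

\begin{prop}\label{pr:sharp}
\begin{enumerate}[(a)]
\item Assume \textbf{E1} and $\pi_kP_k=\pi_k$ for all $k$. If the second condition of \textbf{E2} fails at level $K$, then Theorem~\ref{th:EE}(i) fails for an indicator function.
\item Let $K=2$, with a single ring, $P_2=I$, and $X^{(1)}$ i.i.d.\ with law $\pi_1$. If $w_2=\rd\pi_2/\rd\pi_1$ is positive and not essentially bounded, then there is $f\in L^2(\pi_2)$ for which the left-hand side of \eqref{eq:fclt} is not tight, whatever the starting point.
\end{enumerate}
\end{prop}

Without \textbf{M}, nothing is assumed about $P_k$ or $f$ on null sets. A moment bound is then enough to allow a given starting point.

\begin{prop}\label{pr:start}
Assume \textbf{E1}, \textbf{E2} and \textbf{E3}$[p]$. Let $f\in L^p(\pi_K)\cap L^s(\pi_K)$ with $2<s<\infty$. Then \eqref{eq:fclt} holds under every $\PP_{\mathbf x}$ for which $\max_{j\le n}|f(X_j^{(K)})|=O_\PP(n^{1/s})$.
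\end{prop}

This covers all bounded functions and all starting points. It also covers the setting of \cite{FMPV} for any $K$: single rings, $P_1$ geometrically ergodic, $P_kV\le\lambda V+b$ for all $k$ with $V\ge1$ finite and $\lambda<1$, and $|f|\le V^\alpha$ with $\alpha<1/2$. Indeed, in that case
\begin{equation}\label{eq:drift}
P_{k,\theta}V\le\{(1-\epsilon_k)\lambda+\epsilon_k\}V+b+\theta(V).
\end{equation}
By induction on $k$, $\sup_n\E_{\mathbf x}V(X_n^{(k)})<\infty$, and we may take $p=s=1/\alpha$.

Finally, \cite[Theorem~3.4]{FMPV} allows an auxiliary process that is not a Markov chain. The following statement contains that theorem.

\begin{prop}\label{pr:two}
Let $K=2$, with a single ring, and replace $X^{(1)}$ by an arbitrary process $Y$ with empirical measures $\theta_n$. Assume \textbf{E1} and $\pi_2P_2=\pi_2$. Let $V=w_2^{-s}$ with $s>0$, and let $\alpha\in(0,1/2)$. Assume that $P_2V\le\lambda V+b$ with $\lambda<1$, that $\pi_1(V)<\infty$, that $\sup_n\theta_n(V)<\infty$ almost surely, and that
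\begin{equation}\label{eq:first}
\sup_{n\ge1}\ \sup_{|h|\le V^\alpha}\ n\,\E|\theta_n(h)-\pi_1(h)|^2<\infty .
\end{equation}
If $f$ is measurable, $|f|\le V^\alpha$ and $n^{-1/2}\sum_{j\le n\cdot}G_2f(Y_j)\Rightarrow\gamma B$, then, for every starting point,
\[
n^{-1/2}\sum_{j=1}^n\{f(X_j^{(2)})-\pi_2(f)\}\Rightarrow\mathcal N\big(0,\sigma_2^2(f)+2\gamma^2\big).
\]
\end{prop}

Of the $V$-statistic bounds I3(d) of \cite{FMPV}, only that of order one remains, namely \eqref{eq:first}. The continuity of $f$ and of the target is not needed. Neither are the irreducibility, Feller, small-set and equicontinuity conditions on the local kernel.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the results in Section~\ref{sec:main}}

We apply \textbf{H2} to countably many functions, which do not depend on the environment. We may therefore fix an environment for which all the assumptions hold, and work under $\bP$.

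\begin{lemma}\label{le:local}
Assume \textbf{H1} and \textbf{H2}, and let $h$ be real valued and measurable.
\begin{enumerate}[(a)]
\item If $h$ is bounded, then $\lim_\ell\limsup_n\|\ell^{-1}\sum_{i=0}^{\ell-1}h(X_{n+i})-\pi(h)\|_2=0$.
\item If $h\in L^1(\pi)$ and $(h(X_n))$ is uniformly integrable, then $\bE h(X_n)\to\pi(h)$, and $n^{-1}\sum_{j=1}^nh(X_j)\to\pi(h)$ in $L^1(\bP)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|h|\le1$ and $\pi(h)=0$. We have
\[
\bE[h(X_{n+j})\mid\F_n]-\Ps^jh(X_n)=\sum_{i=0}^{j-1}\bE\big[(P_{\theta_{n+i}}-\Ps)\Ps^{j-1-i}h(X_{n+i})\bigm|\F_n\big].
\]
By \textbf{H2}, $c_j=\limsup_n\|\bE[h(X_{n+j})\mid\F_n]\|_1$ tends to zero. Both $\limsup_n|\bE h(X_n)|$ and $\limsup_n|\bE[h(X_n)h(X_{n+j})]|$ are at most $c_j$. Expanding the square gives (a), and (b) follows for bounded $h$. The general case of (b) is obtained by truncation.
\end{proof}

\subsubsection{Proof of Theorem~\ref{th:lin}}

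Let $\bar\Psi=\Psi-\pi(\Psi)$. By \textbf{H3} and \textbf{H4},
\[
S_i-M_i-L_i=g(X_1)-g(X_{i+1})+\sum_{j=1}^ie_j+\sum_{j=1}^i\bar\Psi(X_j)u_j .
\]
Uniform integrability gives $\bE\max_{j\le n+1}|g(X_j)|^2=o(n)$, and the terms $e_j$ contribute $o(\sqrt n)$. It remains to bound the last sum.

Fix $\eta>0$. Choose a simple function $\Psi'$ with $\pi(\Psi')=0$ and $\pi(|\bar\Psi-\Psi'|^q)<\eta^q$. By Lemma~\ref{le:local}(b), $\|(\bar\Psi-\Psi')(X_j)\|_q\le\eta$ for large $j$. By H\"older's inequality, replacing $\bar\Psi$ by $\Psi'$ costs at most $\eta A_n+O(1)$.

Put $\zeta_j=\Psi'(X_j)$, $a=\sup|\Psi'|$, and
\[
\bar\zeta_j=\frac1\ell\sum_{i=0}^{\ell-1}\zeta_{j+i},\qquad
\chi_j=\sum_{i=0}^{\ell-1}\Big(1-\frac{i+1}\ell\Big)\zeta_{j+i}.
\]
Then $\zeta_j=\bar\zeta_j+\chi_j-\chi_{j+1}$ and $|\chi_j|\le a\ell$. The function $\Psi'$ is a finite linear combination of bounded centered real functions. By Lemma~\ref{le:local}(a), we can therefore choose $\ell$ so that $\|\bar\zeta_j\|_q\le\eta$ for large $j$. The terms $\bar\zeta_ju_j$ then contribute at most $\eta A_n+O(1)$. Summation by parts gives
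\[
\max_{i\le n}\Big|\sum_{j=1}^i(\chi_j-\chi_{j+1})u_j\Big|\le2a\ell\Big(|u_1|+\sum_{j<n}|u_{j+1}-u_j|\Big),
\]
whose expectation is $o(\sqrt n)$. As $\eta$ is arbitrary, the first part of \eqref{eq:lin} follows.

By Jensen's inequality, $|P_{\theta_j}g(X_j)|^2\le\bE[|g(X_{j+1})|^2\mid\F_j]$. These variables are thus uniformly integrable, and so are the squared increments of the martingale $M$. In particular $\bE|M_n|^2=O(n)$. For real $f$, by Theorem~\ref{ap:mart} it suffices to show that, in probability,
\begin{equation}\label{eq:qv}
\frac1n\sum_{j=1}^nP_{\theta_j}g^2(X_j)\to\pi(g^2),\qquad
\frac1n\sum_{j=1}^n\{P_{\theta_j}g(X_j)\}^2\to\pi\big((\Ps g)^2\big).
\end{equation}
The differences $g^2(X_{j+1})-P_{\theta_j}g^2(X_j)$ are uniformly integrable martingale increments. By truncation and orthogonality, their averages tend to zero in $L^1$. The first limit now follows from Lemma~\ref{le:local}(b).

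For the second limit, \textbf{H4} and H\"older's inequality give
\[
\frac1n\sum_{j=1}^n\|P_{\theta_j}g(X_j)-\Ps g(X_j)\|_1\to0 .
\]
The map $z\mapsto z^2\wedge a$ is Lipschitz for each $a>0$. Hence Lemma~\ref{le:local}(b) shows that the averages of $\{P_{\theta_j}g(X_j)\}^2\wedge a$ converge to $\pi((\Ps g)^2\wedge a)$. Let $a\to\infty$ and use uniform integrability. \qed

\subsubsection{Proof of Theorem~\ref{th:clt}}

By \eqref{eq:lin} and $A_n=O_\PP(\sqrt n)$, $\max_{i\le n}|S_i-M_i-L_i|=o_\PP(\sqrt n)$. Let $\Gamma$ be a bounded continuous functional, and let $\xi_n$ be uniformly bounded $\G$-measurable variables. Conditioning on $\G$ and using Theorem~\ref{th:lin}, we get
\[
\E\big[\Gamma(n^{-1/2}M_{\lfloor n\cdot\rfloor})\,\xi_n\big]-\E[\Gamma(\sigma B)]\,\E[\xi_n]\to0 .
\]
Since $(L_n)$ is $\G$-measurable, this proves (ii). In the same way,
\[
\E e^{\ri tS_n/\sqrt n}=e^{-t^2\sigma^2/2}\,\E e^{\ri tL_n/\sqrt n}+o(1),
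\]
and (i) follows from L\'evy's continuity theorem. \qed

\subsection{Proof of Theorem~\ref{th:EE}}\label{sec:proofEE}

We prove the two versions of the theorem together. In the general case, call a set \emph{negligible} if it is $\pi_1$-null; note that the $\pi_k$ are equivalent. Under \textbf{M}, only the empty set is called negligible. Let $\cL^s(\pi_k)$ be the set of functions in $L^s(\pi_k)$ that are finite outside a negligible set.

In the general case, a statement about given functions is asserted under $\PP_{\mathbf x}$ for $\mathbf x$ outside a null set, which may depend on these functions. Under \textbf{M} it is asserted for all $\mathbf x$. Each step of the proof uses only countably many earlier statements.

Let $Y$ be a process with target $\ts$ and empirical measures $\theta_n$. We prove by induction that every level has the following three properties.
\begin{hyp}{P1}
For $h\in\cL^1(\ts)$, $\theta_n(h)\to\ts(h)$ almost surely.
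\end{hyp}
\begin{hyp}{P2}
If $h_n\ge0$ are measurable and $\sum_nh_n\in\cL^1(\ts)$, then $\sum_{n\ge1}h_n(Y_n)<\infty$ almost surely.
\end{hyp}
\begin{hyp}{P3}
For every Hilbert-valued $F\in\cL^p(\ts)$, $\ \sum_{j=1}^nj^{-1/4}|\theta_j(F)-\ts(F)|=O_\PP(n^{1/4})$.
\end{hyp}
Property \textbf{P1} extends to Hilbert-valued functions by approximation with simple functions. Property \textbf{P2}, applied to a function that is infinite on a negligible set, shows that this set is never visited. Property \textbf{P3} implies $\sum_{j\le n}|\theta_j(F)-\ts(F)|=O_\PP(\sqrt n)$.

\subsubsection{The first level}

Suppose first that $Y=X^{(1)}$ is stationary. It is ergodic, so \textbf{P1} is Birkhoff's theorem. Property \textbf{P2} follows by taking expectations. For a centered Hilbert-valued $F\in L^p(\pi_1)$, we claim that
\begin{equation}\label{eq:basevar}
\E\Big|\sum_{j=1}^nF(Y_j)\Big|^2\le Cn .
\end{equation}
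If $p=2$, write each centered real $h$ as $\hat h-P_1\hat h$ with $\pi_1(\hat h^2)\le C\pi_1(h^2)$. The martingale decomposition gives $\E|\sum_{j\le n}h(Y_j)|^2\le Cn\,\pi_1(h^2)$, and we sum over the coordinates of $F$. If $p>2$, the difference between the law of $(Y_0,Y_n)$ and $\pi_1\otimes\pi_1$ has total variation $\beta_n$, and its absolute value is dominated by the sum of these two laws. H\"older's inequality gives $|\E\langle F(Y_0),F(Y_n)\rangle|\le C\beta_n^{1-2/p}$, and \eqref{eq:basevar} follows.

Inequality \eqref{eq:basevar} implies \textbf{P3}. For real $h\in L^p(\pi_1)$, the functional CLT holds with limit $\sigma_1(h)B$. When $p=2$ this is Theorem~\ref{th:lin} with $P_\theta=\Ps=P_1$ and $\Psi=0$. When $p>2$ it is Theorem~\ref{ap:DMR}.

For finite-valued functions, \textbf{P1} to \textbf{P3} and the functional CLT are unaffected by a change of finitely many $Y_j$. The law of $(Y_j)_{j\ge n}$ started from $x$ is within $\tv{P_1^n(x,\cdot)-\pi_1}$ of the stationary one. These four statements therefore hold from every $x$. For functions that are infinite on a null set, \textbf{P1} and \textbf{P2} hold from almost every $x$, by disintegration.

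\subsubsection{Estimates for one level}

Fix $k\ge2$ and drop it from the notation. Thus $X=X^{(k)}$, $Y=X^{(k-1)}$, $\pi=\pi_k$, $\ts=\pi_{k-1}$ and $\Ps=P_{\ts}$. We assume that $Y$ satisfies \textbf{P1} to \textbf{P3}. The environment is generated by the lower levels, so that \textbf{H1} holds. Let $\mu_n$ be the law of $X_n$ under $\bP$.

Let $\Theta_0$ be the set of probability measures $\theta$ such that $\theta(h)\ge\ts(h)/2$ for the finitely many functions $h=w\one_D$ and $h=w\one_DP\one_{D'}$, with $D,D'\in\D$. By \textbf{P1}, $\theta_n\in\Theta_0$ for all $n\ge n_0$, where $n_0$ is almost surely finite. Put $c=\frac12\min_D\ts(w\one_D)>0$. Since $w\le1$, we have $r(x,y)\ge w(y)$. Hence, for $\theta\in\Theta_0$,
\begin{equation}\label{eq:J}
\one_{D(x)}(y)w(y)\theta(\rd y)\le J_\theta(x,\rd y)\le c^{-1}r(x,y)\theta(\rd y),\qquad J_\theta\one\ge c .
\end{equation}
The lower bound is the usual minorization of an independence sampler \cite{MeT}.

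\begin{lemma}\label{le:minor}
There are $m\ge1$ and $\delta\in(0,1)$ such that, for all $\vartheta_1,\dots,\vartheta_m\in\Theta_0$, $x\in\X$ and $D\in\D$,
\[
P_{\vartheta_1}\cdots P_{\vartheta_{m-1}}(x,D)\ge\delta,\qquad
P_{\vartheta_1}\cdots P_{\vartheta_m}(x,\rd y)\ge\delta\,\frac{w(y)\vartheta_m(\rd y)}{\vartheta_m(w)} .
\]
\end{lemma}

\begin{proof}
Draw an edge from $D$ to $D'$ when $\pi(\one_DP\one_{D'})>0$. By \textbf{E2} this graph is strongly connected. From $x\in D$, two steps lead back to $D$ with probability at least $\epsilon^2$. By \eqref{eq:J}, a jump followed by a local move leads to $D'$ with probability at least $\epsilon(1-\epsilon)\ts(w\one_DP\one_{D'})/2$. This gives the first bound with $m=2|\D|-1$. One more use of \eqref{eq:J} gives the second, after decreasing $\delta$.
\end{proof}

Call a $\pi$-invariant Markov kernel $T$ \emph{regular} if, for each $x$, there is $C(x)<\infty$ with $T(x,A)\le C(x)\pi(A)$ whenever $x\notin A$. This is equivalent to $T(x,\cdot)\le\delta_x+C(x)\pi$. By induction, $T^i(x,\cdot)\le\delta_x+iC(x)\pi$. Hence, for a regular $T$,
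\begin{equation}\label{eq:reg}
\sum_ia^iT^ih(x)<\infty\quad\text{whenever } 0<a<1,\ h\ge0 \text{ and } h(x)+\pi(h)<\infty .
\end{equation}
Under \textbf{M} the kernel $P$ is regular. So is $\Ps$, because $J_{\ts}(x,\cdot)\le C\pi/w(x)$.

\begin{lemma}\label{le:poisson}
The kernel $\Ps$ is uniformly ergodic. For a Hilbert-valued $f\in\cL^p(\pi)$, the series $g=\sum_j\Ps^j\{f-\pi(f)\}$ converges in $L^p(\pi)$. Outside a negligible set it converges pointwise, $\Ps|g|$ is finite, and $g-\Ps g=f-\pi(f)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:minor}, $\Ps^m=\delta\pi+(1-\delta)N$, where $N$ is a $\pi$-invariant Markov kernel. This gives uniform ergodicity. With $\bar f=f-\pi(f)$, we have $\Ps^{mi+j}\bar f=(1-\delta)^iN^i\Ps^j\bar f$. The series is thus dominated by
\[
\hat g=\sum_{i\ge0}\sum_{j<m}(1-\delta)^iN^i\Ps^j|\bar f| ,
\]
which converges in $L^p(\pi)$. Both $\hat g$ and $\Ps\hat g$ are finite almost everywhere. Under \textbf{M}, $N$ is regular, so they are finite everywhere by \eqref{eq:reg}. The Poisson equation follows by dominated convergence.
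\end{proof}

We set $g=0$ where the series diverges. The next lemma takes the place of a drift condition. Put $\rho=1-\epsilon c$, fix $\lambda\in(\rho,1)$, and define
\[
Q=(1-\epsilon)P+\epsilon(1-c)I,\qquad R=\sum_{i\ge0}\lambda^{-i}Q^i .
\]
The kernel $Q/\rho$ is Markov and $\pi$-invariant, and it is regular under \textbf{M}. Hence $\pi R=(1-\rho/\lambda)^{-1}\pi$. For $h\ge0$ in $\cL^1(\pi)$, we have $Rh\in\cL^1(\pi)$ and $wRh\in\cL^1(\ts)$. Moreover $Q^i\le\lambda^iR$ and $PR\le(1-\epsilon)^{-1}R$.

\begin{lemma}\label{le:dom}
Almost surely, there is $C<\infty$ such that, for all $n\ge1$ and all measurable $h\ge0$,
\begin{equation}\label{eq:dom}
\mu_n(h)\le C\{\lambda^nRh(X_0)+\theta_n(wRh)\}.
\end{equation}
Consequently:
\begin{enumerate}[(a)]
\item for each $h\in\cL^1(\pi)$, almost surely, $(h(X_n))_{n\ge1}$ is uniformly integrable under $\bP$;
\item if $h_n\ge0$ and $\sum_nh_n\in\cL^1(\pi)$, then $\sum_{n\ge1}\mu_n(h_n)<\infty$ almost surely.
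\end{enumerate}
\end{lemma}

\begin{proof}
We always have $P_{\theta_j}(x,\cdot)\le P(x,\cdot)+\delta_x+\sum_{i\le j}\delta_{Y_i}$. Since $PR\le(1-\epsilon)^{-1}R$, an induction gives
\begin{equation}\label{eq:early}
\mu_n(h)\le\mu_n(Rh)\le C_n\Big\{Rh(X_0)+\sum_{i=1}^nRh(Y_i)\Big\},
\end{equation}
where $C_n$ does not depend on $h$.

For $\theta\in\Theta_0$, \eqref{eq:kernel} and \eqref{eq:J} give $P_\theta\le Q+J_\theta$. Let $v=1/w$, and note that $v\in\cL^1(\pi)$. For every $\eta>0$,
\[
r(x,y)=\frac{w(y)}{w(x)\vee w(y)}\le w(y)\big\{\eta^{-1}+v(x)\one_{\{w(y)<\eta\}}\big\}.
\]
Iterating $\mu_{j+1}\le\mu_jQ+\mu_jJ_{\theta_j}$, we get, for $n\ge n_1\ge n_0$,
\begin{equation}\label{eq:renew}
\mu_n(h)\le\lambda^{n-n_1}\mu_{n_1}(Rh)+\frac1c\sum_{j=n_1}^{n-1}\lambda^{n-1-j}
\Big\{\frac{\theta_j(wRh)}\eta+\mu_j(v)\,\theta_j(\one_{\{w<\eta\}}wRh)\Big\}.
\end{equation}
By dominated convergence, we can choose a deterministic $\eta$ such that
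\[
\ts(\one_{\{w<\eta\}}wRv)<c(1-\lambda)/2 .
\]
By \textbf{P1}, we can choose $n_1$ so that $\theta_j$ satisfies the same inequality for all $j\ge n_1$. Also $\sup_j\theta_j(wRv)<\infty$ by \textbf{P1}, and $\mu_{n_1}(Rv)<\infty$ by \eqref{eq:early} and \textbf{P2}. With $h=v$, inequality \eqref{eq:renew} becomes
\[
\mu_n(v)\le C+\tfrac12\max_{n_1\le j<n}\mu_j(v),
\]
so that $\sup_{n\ge n_1}\mu_n(v)\le2C$.

Insert this bound in \eqref{eq:renew} for a general $h$. For $1\le j\le n$ we have $\theta_j\le(n/j)\theta_n\le(1+n-j)\theta_n$. The sum in \eqref{eq:renew} is therefore at most $C\theta_n(wRh)$. The first term of \eqref{eq:renew}, and the times $n<n_1$, are handled by \eqref{eq:early}, because $Rh(Y_i)\le n\theta_n(wRh)/w(Y_i)$ for $i\le n$. This proves \eqref{eq:dom}.

For (a), each $\mu_n(|h|)$ is finite by \eqref{eq:dom}. By \eqref{eq:dom} and \textbf{P1},
\[
\limsup_n\mu_n(|h|\one_{\{|h|>a\}})\le C\pi(|h|\one_{\{|h|>a\}})
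\]
for all integers $a$, with the same $C$. The right-hand side tends to zero as $a\to\infty$.

For (b), write $\sum_n\theta_n(wRh_n)=\sum_i\tilde h_i(Y_i)$ with $\tilde h_i=\sum_{n\ge i}n^{-1}wRh_n$. Then $\sum_i\tilde h_i=wR(\sum_nh_n)$ belongs to $\cL^1(\ts)$, and \textbf{P2} applies. The remaining terms are bounded by $CR(\sum_nh_n)(X_0)$, which is finite.
\end{proof}

We now factorize the perturbation of the kernel. Give $\mathsf T=[0,1]\times\D$ the product of the Lebesgue and counting measures. Let $\phi(y)\in L^2(\mathsf T)$ be the indicator of $[0,w(y))\times\{D(y)\}$. Then
\begin{equation}\label{eq:inner}
|\phi(y)|^2=w(y),\qquad \one_{D(x)}(y)\,r(x,y)=\frac{\langle\phi(x),\phi(y)\rangle}{w(x)} .
\end{equation}
Let $g\in\cL^p(\pi;H)$ and $U=L^2(\mathsf T;H)\oplus L^2(\mathsf T)$. Define $\Phi(y)\in U\oplus\mathbb R^\D$ and $\Psi(x):U\to H$ by
\[
\Phi(y)=\big(\phi(y)g(y),\ \phi(y),\ (\one_D(y))_{D\in\D}\big),\qquad
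\Psi(x)(z,z')=\frac\epsilon{w(x)}\int_{\mathsf T}\phi(x)\{z-z'g(x)\}.
\]
Both are continuous functions of $(w,D,g)$, and hence are strongly measurable. We have
\begin{equation}\label{eq:norms}
|\Phi|^2\le w|g|^2+2,\qquad |\Psi|\le w^{-1/2}(1+|g|).
\end{equation}
It follows that $\Phi\in\cL^p(\ts)$. Since $\pi(1/w)<\infty$, the Cauchy--Schwarz inequality gives $|\Psi|\in\cL^1(\pi)$. These are exactly the moments that \textbf{P3} and Lemma~\ref{le:dom}(a) require.

For $\theta\in\Theta_0$ with $\theta(|\Phi|)<\infty$, let $\kappa(\theta)\in U$ consist of the first two components of $\theta(\Phi)$, divided by $\theta(D)$ on each $[0,1]\times\{D\}$. Put $u_n=\kappa(\theta_n)-\kappa(\ts)$ for $n\ge n_0$, and $u_n=0$ otherwise. Put $d_n=|\theta_n(\Phi)-\ts(\Phi)|$.

\begin{lemma}\label{le:fact}
Let $\gamma$ be the function given by the right-hand side of \eqref{eq:G}. Then $\gamma\in\cL^p(\ts)$ and $\ts(\gamma)=0$. For $n\ge n_0$,
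\begin{equation}\label{eq:fact}
P_{\theta_n}g(x)-\Ps g(x)=\Psi(x)u_n\quad\text{whenever } P|g|(x)<\infty .
\end{equation}
Almost surely, $d_n\to0$ and
\[
|u_n|=O(d_n),\qquad \sum_{j\le n}|u_{j+1}-u_j|=O(\log n),\qquad
\pi(\Psi)u_n=\theta_n(\gamma)+O(d_n^2).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:inner}, $\Psi(x)\kappa(\theta)=\epsilon\int J_\theta(x,\rd y)\{g(y)-g(x)\}$, which gives \eqref{eq:fact}.

By \textbf{P1}, $d_n\to0$. Near $\ts(\Phi)$, $\kappa(\theta)$ is a Lipschitz function of $\theta(\Phi)$. Hence $|u_n|=O(d_n)$ and, for large $j$,
\[
|u_{j+1}-u_j|\le\frac C{j+1}\{|\Phi(Y_{j+1})|+\theta_j(|\Phi|)\}.
\]
Since $\theta_j(|\Phi|)$ is bounded, summation by parts gives the bound $O(\log n)$.

By \eqref{eq:inner}, $\one_D(y)\gamma(y)$ is the image under $\pi(\Psi)/\ts(D)$ of the first two components of $\Phi(y)$, restricted to $[0,1]\times\{D\}$. It is thus a bounded linear function of $\Phi(y)$. In particular $\gamma\in\cL^p(\ts)$, and
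\[
\pi(\Psi)\kappa(\theta)=\sum_{D\in\D}\frac{\ts(D)}{\theta(D)}\,\theta(\one_D\gamma).
\]
The measure $\pi(\rd x)r(x,y)\ts(\rd y)$ is symmetric, so $\ts(\one_D\gamma)=0$ for each $D$. Therefore $\pi(\Psi)\kappa(\ts)=0$ and $\theta_n(\one_D\gamma)=O(d_n)$. Since $\ts(D)/\theta_n(D)=1+O(d_n)$, the last claim follows.
\end{proof}

\subsubsection{The induction step}

\begin{prop}\label{pr:step}
The process $X$ satisfies \textbf{P1} to \textbf{P3}. For every Hilbert-valued $f\in\cL^p(\pi)$, assumptions \textbf{H1} to \textbf{H4} hold with $q=1$, with $(u_n)$ $\G$-measurable and $A_n=O_\PP(\sqrt n)$. Moreover
\begin{equation}\label{eq:L}
\max_{i\le n}\Big|L_i-\sum_{j=1}^i\theta_j(Gf)\Big|=o_\PP(\sqrt n).
\end{equation}
\end{prop}

\begin{proof}
Property \textbf{P2} for $X$ follows from Lemma~\ref{le:dom}(b).

\emph{Assumptions \textbf{H2} to \textbf{H4}.} Apply Lemma~\ref{le:fact} with a bounded $h$ in place of $g$. For $n\ge n_0$,
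\[
\|P_{\theta_n}h(X_n)-\Ps h(X_n)\|_1\le\mu_n(|\Psi|)\,|u_n| ,
\]
which tends to zero by Lemma~\ref{le:dom}(a). As $\Ps$ is uniformly ergodic, \textbf{H2} holds. Assumption \textbf{H3} follows from Lemmas~\ref{le:poisson} and~\ref{le:dom}(a), since $X$ does not visit a given negligible set.

For \textbf{H4}, take $e_n=0$ for $n\ge n_0$, and $e_n=P_{\theta_n}g(X_n)-\Ps g(X_n)$ for $n<n_0$. These finitely many terms are $\bP$-integrable by Lemma~\ref{le:dom}(a). Condition (a) follows from \eqref{eq:norms} and Lemma~\ref{le:dom}(a). Condition (b) follows from Lemma~\ref{le:fact}. By \textbf{P3} applied to $\Phi$, $\sum_{j\le n}d_j=O_\PP(\sqrt n)$, so $A_n=O_\PP(\sqrt n)$. Since $d_n\to0$, we also have $\sum_{j\le n}d_j^2=o_\PP(\sqrt n)$, which gives \eqref{eq:L}.

\emph{Property \textbf{P3}.} By Theorem~\ref{th:lin} and Lemma~\ref{le:fact}, almost surely there is $C<\infty$ such that $\bE|S_j|\le C(\sqrt j+\sum_{i\le j}d_i)$ for all $j$. Therefore
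\[
\bE\sum_{j=1}^nj^{-5/4}|S_j|\le C\Big(n^{1/4}+\sum_{i=1}^ni^{-1/4}d_i\Big)=O_\PP(n^{1/4}),
\]
by \textbf{P3} for $Y$. The conditional Markov inequality gives \textbf{P3} for $X$.

\emph{Property \textbf{P1}.} We follow Etemadi's truncation argument \cite{Et}. Let $h\ge0$ belong to $\cL^1(\pi)$, and put $Z_j=h(X_j)\wedge j$. Since $\sum_{j\ge1}\{1\wedge(h/j)^2\}\le2h$, Lemma~\ref{le:dom}(b) gives
\begin{equation}\label{eq:kolm}
\sum_jj^{-2}\,\bE Z_j^2<\infty .
\end{equation}
In particular $\sum_j\bP(h(X_j)\ge j)<\infty$, so $Z_j=h(X_j)$ for all large $j$. By Lemmas~\ref{le:local}(b) and~\ref{le:dom}(a), $\bE Z_j\to\pi(h)$.

By Lemma~\ref{le:minor}, $|\bP(X_{j+i}\in A\mid X_j)-\bP(X_{j+i}\in A)|\le C(1-\delta)^{i/m}$ for all $i$, $j$ and $A$. Theorem~\ref{ap:ibr} then bounds the $\bP$-variance of $T_n=\sum_{j\le n}Z_j$ by $C\sum_{j\le n}\bE Z_j^2$. Let $a>1$ and $n_i=\lfloor a^i\rfloor$. By \eqref{eq:kolm}, the variances of $T_{n_i}/n_i$ are summable, so $T_{n_i}/n_i\to\pi(h)$ almost surely. Since $T_n$ is nondecreasing, letting $a\downarrow1$ gives $T_n/n\to\pi(h)$.
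\end{proof}

\subsubsection{Proof of (i) and (ii)}\label{sec:end}

By induction, every level satisfies \textbf{P1} to \textbf{P3}. This proves (i).

We prove \eqref{eq:fclt} by induction on the level; the first level has been treated above. Let $f\in\cL^p(\pi_k)$ be real valued. By the induction hypothesis, $Z_n(t)=n^{-1/2}\sum_{j\le nt}Gf(Y_j)$ converges in distribution to a continuous Gaussian process $Z$ with $\E Z(t)^2=Ct$. We have
\[
n^{-1/2}\sum_{j\le nt}\theta_j(Gf)=\sum_{j\le nt}j^{-1}Z_n(j/n).
\]
Fix $\eta\in(0,1)$. The terms with $j>\eta n$ differ from $\int_\eta^{t\vee\eta}Z_n(s)s^{-1}\rd s$ by $O(\sup|Z_n|/(\eta n))$, uniformly in $t$. By the continuous mapping theorem, their sum converges in distribution to $\int_\eta^{t\vee\eta}Z(s)s^{-1}\rd s$. The terms with $j\le\eta n$ contribute at most
\[
\eta^{1/4}n^{-1/4}\sum_{j\le n}j^{-1/4}|\theta_j(Gf)| ,
\]
which is $\eta^{1/4}$ times a tight sequence by \textbf{P3}. Also $\E\int_0^\eta|Z(s)|s^{-1}\rd s\le C\sqrt\eta$. Letting $\eta\downarrow0$ and using \eqref{eq:L}, we obtain
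\[
n^{-1/2}L_{\lfloor n\cdot\rfloor}\Rightarrow\mathcal HZ,\qquad \mathcal HZ(t)=\int_0^tZ(s)\frac{\rd s}s .
\]
By Theorem~\ref{th:clt}(ii), the limit at level $k$ is $\sigma_k(f)B_k+\mathcal HZ$, with $B_k$ independent of $Z$. The limit at level $K$ is therefore $\sum_k\sigma_k(f_k)\mathcal H^{K-k}B_k$. By the stochastic Fubini theorem,
\[
\mathcal H^iB(t)=\frac1{i!}\int_0^t\Big(\log\frac ts\Big)^i\rd B(s).
\]
Its variance at $t=1$ is $(2i)!/(i!)^2$. This proves \eqref{eq:fclt} and \eqref{eq:var}. \qed

\subsubsection{Proof of (iii)}

We work at level $K$. Fix a ring $D$ with $\pi(\one_Df^2)=\infty$. For $\theta\in\Theta_0$, let $\Pi_\theta(x,\cdot)$ be the probability measure proportional to $\one_{D(x)}w\,\rd\theta$. It depends on $x$ only through $D(x)$, and $P_\theta\ge\epsilon c\,\Pi_\theta$ by \eqref{eq:J}. Let $\nu_j$ be the law of $f$ under $\Pi_{\theta_j}(x,\cdot)$ for $x\in D$, and let $\varphi_j$ be its characteristic function.

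Fix $t\ne0$, and put $s=t/\sqrt n$ and $T_jh=P_{\theta_j}(e^{\ri sf}h)$. Each $T_j$ is a contraction for the supremum norm, and
\[
\bE\exp\Big(\ri s\sum_{j=1}^nf(X_j)\Big)=T_0T_1\cdots T_{n-1}\one(X_0).
\]
Let $|h|\le1$, $x\in D$ and $j\ge n_0$. In $T_jT_{j+1}h(x)$, isolate the term in which both kernels are replaced by $\epsilon c\,\Pi$. Since $\Pi_{\theta_{j+1}}(e^{\ri sf}h)$ is constant on $D$, this term has modulus at most $(\epsilon c)^2|\varphi_j(s)|$. The other terms have total weight $1-(\epsilon c)^2$. Hence
\[
|T_jT_{j+1}h(x)|\le1-(\epsilon c)^2(1-|\varphi_j(s)|).
\]
By the first bound of Lemma~\ref{le:minor}, for large $j$ the product $T_{j-m+1}\cdots T_{j+1}$ has norm at most $1-\delta(\epsilon c)^2(1-|\varphi_j(s)|)$.

If $2a|s|\le1$, then
\[
1-|\varphi_j(s)|\ge\frac{1-|\varphi_j(s)|^2}2\ge\frac{s^2}8\iint_{[-a,a]^2}(y-z)^2\,\nu_j(\rd y)\nu_j(\rd z).
\]
By \textbf{P1}, the double integral converges as $j\to\infty$ to a number $v_a$. By the choice of $D$, $v_a\to\infty$ as $a\to\infty$. Splitting $T_0\cdots T_{n-1}$ into blocks of $m+1$ factors gives
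\[
\limsup_n\Big|\bE\exp\Big(\ri tn^{-1/2}\sum_{j=1}^nf(X_j)\Big)\Big|\le\exp\Big(-\frac{\delta(\epsilon c)^2t^2v_a}{8(m+1)}\Big).
\]
Let $a\to\infty$ along the integers. The characteristic function of $n^{-1/2}\sum_{j\le n}f(X_j)$ tends to zero at every $t\neq0$. This rules out tightness after any centering. \qed

\subsection{Proofs of the other results in Section~\ref{sec:EE}}

\subsubsection{Proof of Proposition~\ref{pr:sharp}}

(a) Let $A$ be a nontrivial union of rings with $\pi_K(\one_AP_K\one_{A^c})=0$. Start the sampler from $\pi_1^{\otimes K}$. Each move is a local move, a rejection, or a jump to a past state of the previous level. By induction, all the $X_n^{(k)}$ therefore have laws that are absolutely continuous with respect to $\pi_1$. Almost surely, no local move of level $K$ leaves $A$, and a jump never changes the ring. On the event $\{X_0^{(K)}\in A\}$, the averages of $\one_A$ equal $1$, whereas $\pi_K(A)<1$.

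(b) Write $w=w_2$ and $\tau_k(a)=\pi_k(w>a)>0$. Then
\[
\tau_2(a)=a\tau_1(a)+\int_a^\infty\tau_1(z)\,\rd z .
\]
If $a^2\tau_1(a)\le C\tau_2(a)$ held for all large $a$, we would get $\tau_2(a)\le2C\tau_2(a)/a$, which is impossible. So there are $a_i\uparrow\infty$ with $a_i^2\tau_1(a_i)\ge16^i\tau_2(a_i)$ and $\tau_2(a_i)\le16^{-i}$. Put
\[
b_i=2^{-i}\tau_2(a_i)^{-1/2}\ge2^i,\qquad f=\sum_{i\ge1}b_i\one_{\{w>a_i\}},\qquad n_i=\lceil1/\tau_1(a_i)\rceil\ge a_i .
\]
Then $\pi_2(f^2)\le1$, and $f-\pi_2(f)\ge b_i/2$ on $\{w>a_i\}$.

With probability at least $1-e^{-1}-o(1)$, one of the first $n_i$ auxiliary points has $w>a_i$, and $\theta_j(w)\le2$ for all $j\ge n_i$. Given this event, that point is proposed between times $n_i$ and $2n_i$ with probability at least $1-e^{-\epsilon/2}$. Whether or not it is accepted, the chain is then in $\{w>a_i\}$. From such a state, each step moves the chain with probability at most $2/a_i$. With probability bounded below, the chain therefore stays there for $\lfloor a_i\rfloor$ steps. On this event $\max_{j\le3n_i}|S_j|\ge b_i\lfloor a_i\rfloor/4$. Since $b_ia_i/\sqrt{n_i}\ge2^i/\sqrt2$, the sequence $n^{-1/2}\max_{j\le n}|S_j|$ is not tight. \qed

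\subsubsection{Proof of Proposition~\ref{pr:start}}

Denote by primes the sampler started from $\pi_1^{\otimes K}$, to which Theorem~\ref{th:EE} applies. We couple it with the sampler started from $\mathbf x$, level by level, so that almost surely, for every $\eta\in(0,1)$,
\begin{equation}\label{eq:disc}
\#\{j\le n:X_j^{(k)}\ne X_j'^{(k)}\}=O(n^\eta).
\end{equation}
At the first level this follows from Theorem~\ref{ap:coup}.

Suppose that \eqref{eq:disc} holds at level $k-1$, and condition on the lower levels of both samplers. Then $\tv{\theta_n-\theta_n'}=O(n^{\eta-1})$. Since $\theta_n'\in\Theta_0$ for large $n$,
\[
\sup_x\tv{P_{\theta_n}(x,\cdot)-P_{\theta_n'}(x,\cdot)}=O(n^{\eta-1}).
\]
Run the two chains in blocks of $m$ steps. If they agree at the start of a block, use a maximal coupling of their paths in the block. Otherwise use a maximal coupling of their end points, and draw the intermediate states from their conditional laws. Let $p_i$ be the probability of disagreement at time $mi$. By Lemma~\ref{le:minor}, for large $i$,
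\[
p_{i+1}\le(1-\delta/2)p_i+O(i^{\eta-1}).
\]
The probability of disagreement at time $j$ is thus $O(j^{\eta-1})$. Hence $\sum_jj^{-2\eta}\one\{X_j^{(k)}\ne X_j'^{(k)}\}$ is almost surely finite. Kronecker's lemma gives \eqref{eq:disc} at level $k$, with $2\eta$ in place of $\eta$.

By Theorem~\ref{th:EE}(i) applied to $|f|^s$, $\max_{j\le n}|f(X_j'^{(K)})|=O(n^{1/s})$ almost surely. The partial sums of the two samplers up to time $n$ therefore differ by $O_\PP(n^{\eta+1/s})$, uniformly. This is $o_\PP(\sqrt n)$ for small $\eta$. \qed

\subsubsection{Proof of Proposition~\ref{pr:two}}

We check the assumptions of Theorem~\ref{th:clt}, with the notation of Section~\ref{sec:proofEE}. By \eqref{eq:drift}, $\sup_n\mu_n(V)<\infty$ almost surely. The kernel $\Ps$ satisfies $\Ps(x,\cdot)\ge\epsilon\ts(w)\pi$. By \eqref{eq:drift} and Jensen's inequality, it also satisfies a drift inequality for $V^\alpha$. By Theorem~\ref{ap:MT}, $|g|\le CV^\alpha$. This gives \textbf{H3} and the second part of \textbf{H2}.

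Use the factorization \eqref{eq:fact}. Keep the formulas for $\Psi$ and $\Phi$, but drop the constant third component of $\Phi$. Define the norm of $U$ with the measure $t^{a-1}\rd t$ in place of $\rd t$, where $0<a\le1\wedge2\alpha s$. By the Cauchy--Schwarz inequality,
\[
|\Psi|\le Cw^{-a/2}(1+|g|)\le CV^{2\alpha},\qquad |\Phi|\le CV^\alpha .
\]
So \textbf{H4}(a) holds with $q=1$. As there is a single ring, we can take $u_n=\theta_n(\Phi)-\ts(\Phi)$ and $e_n=0$ for all $n\ge1$, and then $\pi(\Psi)u_n=\theta_n(Gf)$.

Apply \eqref{eq:first} to $g\one_{\{w>t\}}$ and $\one_{\{w>t\}}$, and integrate in $t$. This gives $\E|u_n|^2\le C/n$. Hence $A_n=O_\PP(\sqrt n)$, the bound \textbf{P3} holds for $Gf$, and $u_{i^2}\to0$ almost surely. Since $\sup_n\theta_n(|\Phi|^2)<\infty$, the Cauchy--Schwarz inequality gives
\[
|u_n|\le|u_{i^2}|+C(1-i^2/n)^{1/2}\qquad\text{for } i^2\le n<(i+1)^2 .
\]
Thus $u_n\to0$ almost surely. As in Lemma~\ref{le:fact}, $\sum_{j\le n}|u_{j+1}-u_j|=O(\log n)$. This proves \textbf{H4}(b). The same argument, with a bounded $h$ in place of $g$, proves the first part of \textbf{H2}.

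The argument of Section~\ref{sec:end} now gives $n^{-1/2}L_{\lfloor n\cdot\rfloor}\Rightarrow\gamma\mathcal HB$, whose variance at $t=1$ is $2\gamma^2$. Theorem~\ref{th:clt} concludes the proof. \qed

\section{Appendix}

We state the classical results used above, in the form in which we need them.

\begin{theo}[{\cite[Theorem~18.2]{Bi}}]\label{ap:mart}
Let $(\Delta_j)$ be real random variables, with $\Delta_j$ $\F_{j+1}$-measurable, $\E[\Delta_j\mid\F_j]=0$, and $(\Delta_j^2)$ uniformly integrable. If $n^{-1}\sum_{j\le n}\E[\Delta_j^2\mid\F_j]\to\sigma^2$ in probability for a constant $\sigma^2$, then $n^{-1/2}\sum_{j\le n\cdot}\Delta_j\Rightarrow\sigma B$.
\end{theo}

Uniform integrability implies the Lindeberg condition. The case $\sigma=0$ follows from Doob's inequality.

\begin{theo}[\cite{DMR}]\label{ap:DMR}
Let $(\xi_j)$ be a centered, strictly stationary real sequence in $L^p$, with $2<p\le\infty$. Assume that its strong mixing coefficients satisfy $\sum_n\alpha_n^{1-2/p}<\infty$. Then $n^{-1}\E(\sum_{j\le n}\xi_j)^2$ has a limit $\sigma^2$, and $n^{-1/2}\sum_{j\le n\cdot}\xi_j\Rightarrow\sigma B$.
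\end{theo}

For a function of a stationary Markov chain, $\alpha_n\le\beta_n$.

\begin{theo}[\cite{Ib}]\label{ap:ibr}
Let $\xi$ and $\xi'$ be square integrable, and measurable with respect to $\mathcal A$ and $\mathcal A'$ respectively. If $|\PP(E\mid\mathcal A)-\PP(E)|\le\varphi$ almost surely for all $E\in\mathcal A'$, then $|\mathrm{Cov}(\xi,\xi')|\le2(\varphi\,\E\xi^2\,\E\xi'^2)^{1/2}$.
\end{theo}

\begin{theo}[{\cite[Chapter~III]{Li}}]\label{ap:coup}
If $\tv{\mu P^n-\mu'P^n}\to0$, then the Markov chains with kernel $P$ and initial laws $\mu$ and $\mu'$ can be coupled so that they coincide from an almost surely finite time on.
\end{theo}

\begin{theo}[{\cite[Theorem~16.0.1]{MT}}]\label{ap:MT}
Assume that $\pi P=\pi$, that $P(x,\cdot)\ge\delta\pi$ for all $x$ with $\delta>0$, and that $PW\le\lambda W+b$ with $W\ge1$ finite and $\lambda<1$. Then there are $C<\infty$ and $\rho<1$ such that $|P^nh-\pi(h)|\le C\rho^nW$ for all $n$ and all $|h|\le W$.
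\end{theo}

\end{document}
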